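\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\aas}{a.a.s.\ }
\newcommand{\ex}{{\mathbb E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\var}{{\bf Var}}
\newcommand{\calf}{{\cal F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\title{The birth of the $k$-core in random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-core of the random $r$-uniform hypergraph process at the moment when it first becomes non-empty, for all $r,k\ge2$ with $(r,k)\ne(2,2)$. For graphs, Janson and Luczak showed that this first core has $\alpha n+o(n^{3/4})$ vertices, and asked whether its fluctuations are of order $n^{1/2}$. We show that they are of order $n^{2/3}$, and that their limit law is Chernoff's distribution: the law of the point at which a two-sided Brownian motion plus a parabola is minimized.

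We also answer their second question, on how the core grows just after it appears. Over the next $\Theta(n^{1/3})$ steps its size converges, after rescaling, to an explicit pure jump process. Each jump is caused by a single edge and adds $\Theta(n^{2/3})$ vertices, all but $\Theta(n^{1/3})$ of which have degree exactly $k$.
\end{abstract}

\section{Introduction}

Many transitions in sparse random structures are governed by a $k$-core. Its arrival is the point at which greedy colouring loses its guarantee, peeling decoders get stuck, and the solutions of a random linear system break into clusters. Unlike the giant component, the core does not grow gradually. If edges are added one at a time, then \aas\footnote{We write \aas (asymptotically almost surely) for ``with probability $1-o(1)$ as $n\to\infty$''.} it stays empty until a single edge creates a core on a linear number of vertices.

The time at which this happens is well understood. Pittel, Spencer and Wormald~\cite{psw} found the threshold for graphs, and Janson and Luczak~\cite{jl2} proved that the number of edges required has Gaussian fluctuations of order $n^{1/2}$. Less is known about the core that is born. Janson and Luczak showed that it has $\alpha n+o(n^{3/4})$ vertices for an explicit constant $\alpha$, and they left two questions open \cite[Remark 1.6]{jl2}:
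\begin{enumerate}
\item How large are the fluctuations in the size of the first non-empty $k$-core? Are they of order $n^{1/2}$?
\item How does the rapid initial growth of the core take place? They suggested that it absorbs rather large subgraphs, and asked for the structure of those subgraphs.
\end{enumerate}

In this paper we answer both questions, for hypergraphs as well as graphs. Our starting point is an idea that Gao and Molloy~\cite{gm} used to study random linear equations near their clustering threshold. They strip a hypergraph one edge at a time and follow the total degree of the vertices that await deletion. This quantity moves like a random walk, with a drift proportional to the distance between the current size and the size of the threshold core. In their range of densities the drift overwhelms the noise. We follow the walk to the scale on which the two balance, and we arrange for a single walk to describe every core in the process.

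\subsection{The first $k$-core}

Throughout, $r,k\ge 2$ are fixed and $(r,k)\neq(2,2)$.

\begin{definition}
The {\em random hypergraph process} $H_0\subset H_1\subset\cdots$ starts with $n$ isolated vertices and adds the $\binom nr$ possible edges of size $r$ in a uniformly random order. $K_m$ is the {\em $k$-core} of $H_m$; i.e.\ its largest subhypergraph with minimum degree at least $k$. It has $v(K_m)$ vertices and $e(K_m)$ edges. We let $\tau$ be the least $m$ for which $K_m$ is non-empty.
\end{definition}

Set $\pi_i(\la)=e^{-\la}\la^i/i!$ and $\psi_i(\la)=\sum_{t\ge i}\pi_t(\la)$. The threshold for the average degree is
\[c_*=\min_{\la>0}\frac{\la}{\psi_{k-1}(\la)^{r-1}}.\]
We use the following result of Pittel, Spencer and Wormald ($r=2$) and Kim (all $r$).

\begin{theorem}[\cite{psw,kim}]\label{tknown}
For every fixed $\epsilon>0$, \aas $|\tau-c_*n/r|\le n^{1/2+\epsilon}$.
\end{theorem}

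(It is usually stated for the binomial model, with expected degree $c_*\pm n^{-\delta}$ and $\delta<\frac12$. The form above follows because having a non-empty core is a monotone property and the number of edges has standard deviation $O(n^{1/2})$.)

The minimum defining $c_*$ is attained at a unique point $\mu$; see Lemma~\ref{lcalc}. We define
\[\psi_*=\psi_{k-1}(\mu),\qquad \alpha=\psi_k(\mu),\qquad \beta=\frac{\mu\psi_*}{r},\]
and the positive constants
\[\sigma^2=k-1-\frac1{r-1},\quad \kappa=\frac{(r-1)(\mu-k+1)+1}{2r\beta},\quad
\theta=\Big(\frac{\sigma}{\kappa}\Big)^{2/3},\quad \rho=\frac{(r-1)\kappa\theta^2}{r\psi_*^r}.\]

\begin{definition}\label{dz}
Let $B$ be a standard two-sided Brownian motion with $B(0)=0$. For $u\in\mathbb R$ and $x\ge0$, set
\[V(u)=u^2+B(u)-\min_{t\in\mathbb R}\,(t^2+B(t)),\qquad Z(x)=\max\{u:\ V(u)\le x\}.\]
\end{definition}

Thus $Z(0)$ is the almost surely unique minimizer of $u^2+B(u)$. Its law is {\em Chernoff's distribution}~\cite{chernoff}, which has a symmetric density that can be expressed through Airy functions~\cite{groen}.

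\begin{theorem}\label{t1}
In distribution,
\[\left(\frac{v(K_\tau)-\alpha n}{n^{2/3}},\ \frac{e(K_\tau)-\beta n}{n^{2/3}}\right)\longrightarrow\left(\frac{\theta Z(0)}{k-1},\ \theta Z(0)\right).\]
\end{theorem}

So the answer to the first question is no: the fluctuations are much larger than $n^{1/2}$, and they are not Gaussian. For example, the first 3-core of a random graph has about $\alpha n+0.90\,Z(0)\,n^{2/3}$ vertices, where $\alpha\approx0.268$.

For graphs, Theorem 1.4 of~\cite{jl2} says that $n^{-1/2}(\tau-c_*n/2)$ converges in distribution to a centred normal variable $N$. The two limits do not interact:

\begin{corollary}\label{cind}
For $r=2$, the convergence to $N$ holds jointly with the convergence in Theorem~\ref{t1}, and $N$ is independent of $Z(0)$.
\end{corollary}

\subsection{The growth of the $k$-core}

Theorem~\ref{t1} gives the initial value of a process. For $x\ge 0$, set
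\[Z_n(x)=\frac{e(K_m)-\beta n}{\theta n^{2/3}},\qquad\mbox{where } m=\tau+\lfloor\rho x n^{1/3}\rfloor .\]
(We take $K_m$ to be the core of the complete hypergraph if $m>\binom nr$.)

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(a)] $Z_n\to Z$ in distribution, in the Skorokhod $J_1$ topology on $D[0,\infty)$.
\item[(b)] If $s/n^{1/3}\to\infty$ and $s\le n^{1/2}$, then $(e(K_{\tau+s})-\beta n)/\sqrt{sn}\to\theta/\sqrt\rho$ in probability.
\item[(c)] A.a.s.\ for all $\tau\le m\le\tau+n^{1/2}$, we have $v(K_m)-\alpha n=\frac{e(K_m)-\beta n}{k-1}+O(n^{0.54})$.
\end{enumerate}
\end{theorem}

Part (b) connects our window to the square-root growth that was found in~\cite{jl2} for $s$ of order $n^{1/2}$.

The process $Z$ is strictly increasing, since $V(Z(x))=x$, and it increases only by jumps. To see this, note that for fixed $u$, almost surely $V$ takes values below $V(u)$ immediately to the right of $u$, so that $u$ is not in the range of $Z$. By Fubini's theorem the range has measure zero. Convergence in $J_1$ means that each jump of $Z$ corresponds to the arrival of a {\em single} edge. So for any $x,\eta>0$ and large $n$, with probability at least $1-\eta$, a bounded number of edges account for all but $\eta n^{2/3}$ of the growth in the $xn^{1/3}$ steps after $\tau$.

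Next we describe what is absorbed in a jump.

\begin{definition}
For $m>\tau$, $S_m$ is the set of vertices that lie in $K_m$ but not in $K_{m-1}$, and $s_m=|S_m|$.
\end{definition}

\begin{theorem}\label{t3}
Let $\nu=(r-1)(k-1)/(2\psi_*)$. A.a.s., for every $\tau<m\le\tau+n^{1/2}$ with $s_m\ge n^{0.6}$:
\begin{enumerate}
\item[(a)] $(\nu+o(1))s_m^2/n$ vertices of $S_m$ have degree greater than $k$ in $K_m$, and the others have degree exactly $k$;
\item[(b)] if $r=2$, then $S_m$ induces a connected subgraph of $K_m$ with $s_m+(\nu+o(1))s_m^2/n$ edges.
\end{enumerate}
\end{theorem}

Thus, in a graph, each jump of $Z$ absorbs a tree on $\Theta(n^{2/3})$ vertices together with $\Theta(n^{1/3})$ surplus edges. In contrast, a component of that size in the critical random graph has a bounded surplus~\cite{aldous}.

The main obstacle is that $\tau$ is spread over $n^{1/2}$ values, while the phenomenon that we wish to see lasts for $n^{1/3}$ steps. For any fixed $m$, the hypergraph $H_m$ is unlikely to be in the window at all. So we do not fix $m$. We run the process backwards, and we do not try to locate the window until the walk reaches it.

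\subsection{Related Work}

The $k$-core of a random graph was introduced by Bollob\'as~\cite{bbcore}, and {\L}uczak~\cite{luczak} proved that for $k\ge 3$ it is either empty or of linear size. Other derivations of the threshold of~\cite{psw}, and extensions to hypergraphs, appear in \cite{molloy,cw,jl1,kim}. Our coarse estimates use Kim's cut-off line~\cite{kim}, which is closely related to the death process of~\cite{jl1}. Some qualitative properties of the first core are known: it is Hamiltonian for large $k$~\cite{kls}, and its adjacency matrix is non-singular~\cite{fkss}. As far as we know, the bound in~\cite{jl2} was the best available on its size.

Apart from~\cite{jl2}, the closest work is that of Dembo and Montanari~\cite{dm}, which follows predictions from~\cite{amru}. For $k=2$, $r\geq3$ and a fixed number of edges, they approximate the stripping process by a Brownian motion with parabolic drift. They use the {\em value} of its minimum to find a correction of order $n^{-1/6}$ to the probability that a core exists. The scales $n^{2/3}$ and $n^{1/3}$ are already present there. Our results concern the {\em location} of the minimum and the passage times that lead to it, and these are only visible at the hitting time.

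Daniels and Skyrme~\cite{ds} studied the same Brownian problem for random walks with a curved mean path. Restarting a walk at zero and reading off its excursions is the method of Aldous~\cite{aldous} for critical random graphs. His parabola bends the other way, so all of his excursions end; ours has a final excursion which destroys the core. The effect of deleting one random edge from a random core was studied by Sato~\cite{sato}. The role of the vertices of degree exactly $k$ was emphasized, non-rigorously, in~\cite{gdm}.

{\em A remark on notation.} Implicit constants depend only on $r$ and $k$, and all error terms are uniform over the stated ranges. We have not optimized exponents such as $0.54$ and $0.6$.

\section{Stripping the process backwards}\label{sback}

In this section we define our procedure and derive its drift. The proofs of four supporting lemmas are in the appendix.

Set $m_0=\lceil c_*n/r+n^{0.51}\rceil$. We represent $H_{m_0}$ by a {\em configuration}: there are $rm_0$ randomly labelled {\em copies}, each belonging to a vertex, and they are partitioned into $m_0$ parts of size $r$ which form the edges. A vertex is {\em light} if its current degree is less than $k$, and {\em heavy} otherwise. A copy is light if its vertex is.

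The procedure below removes one edge per step, as in~\cite{gm}. The difference is that it does not halt when it reaches a core.

\begin{tabbing}
{\bf REVERSE-STRIP}\\
{\bf Input:} $H_{m_0}$, with the order in which its edges arrived.\\
Initialize: $G_{m_0}:=H_{m_0}$.\\
For \=$j=m_0,m_0-1,\ldots,1$:\\
\>If $G_j$ \=has a light copy ({\em an ordinary step}):\\
\>\>choose the light copy with the least label and remove its edge.\\
\>Otherwise ({\em a restart}):\\
\>\>remove the edge of $G_j$ that arrived last.\\
\>$G_{j-1}$ is the hypergraph that remains.
\end{tabbing}

Note that the index $j$ decreases, and that $G_j$ has exactly $j$ edges.

\begin{definition}
$L_j$ is the number of light copies in $G_j$. The restarts take place at steps $z_1>z_2>\cdots>z_R$; these are the $j\ge1$ with $L_j=0$. For $m\ge\tau$, $Q(m)$ is the number of $i\in(\tau,m]$ with $K_i\ne K_{i-1}$.
\end{definition}

\begin{observation}\label{ocores}
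Ignoring isolated vertices, $G_{z_1},\ldots,G_{z_R}$ are the distinct non-empty hypergraphs among $K_{m_0},K_{m_0-1},\ldots,K_0$, in that order. Hence $e(K_m)=z_{R-Q(m)}$ for $\tau\le m\le m_0$.
\end{observation}

\begin{proof}
Ordinary steps strip the current hypergraph down to its core. Suppose that we have reached a non-empty $K_m$, and that its latest edge is the $i$th edge of the process. Then $K_i=\cdots=K_m$, and $K_{i-1}$ is the core of what is left when that edge is deleted. The claim follows by induction.
\end{proof}

To first order, $L_j$ follows the curve $n\ell(j/n)$, where for $y>0$
\[\La(y)=c_*^{1/r}(ry)^{(r-1)/r},\qquad \ell(y)=ry-\La(y)\,\psi_{k-1}(\La(y)).\]

\begin{lemma}\label{lcalc}
\begin{enumerate}
\item[(a)] $\mu$ is unique, $(r-1)(k-1)\pi_{k-1}(\mu)=\psi_*$, $\La(\beta)=\mu$, $r\beta/c_*=\psi_*^r$ and $\kappa>0$.
\item[(b)] $\ell(y)>0$ for $y\ne\beta$, and $\ell(y)=\kappa(y-\beta)^2+O(|y-\beta|^3)$ near $\beta$.
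\item[(c)] With $\La=\La(y)$, we have $\displaystyle \ell'(y)=1-(r-1)\frac{(k-1)\La\pi_{k-1}(\La)-\ell(y)}{ry}$.
\item[(d)] $\psi_k(\La(y))=\alpha+\frac{y-\beta}{k-1}+O((y-\beta)^2)$ near $\beta$.
\end{enumerate}
\end{lemma}

All of our finer analysis takes place in the range of steps
\[J=\{j:\ |j-j_0|\le n^{0.77}\},\qquad\mbox{where } j_0=\lfloor\beta n\rfloor.\]

\begin{lemma}\label{lcoarse}
A.a.s.\ the following hold.
\begin{enumerate}
\item[(a)] $\tau+n^{1/2}\le m_0\le\tau+2n^{0.51}$, $R\le3n^{0.51}$, and every restart lies in $J$.
\item[(b)] For every $j\in J$, with $\La=\La(j/n)$: $G_j$ has $n\psi_k(\La)+O(n^{0.52})$ heavy vertices, it has $n\pi_k(\La)+O(n^{0.52})$ vertices of degree $k$, and $L_j=n\ell(j/n)+O(n^{0.52})$.
\end{enumerate}
\end{lemma}

The next lemma converts restarts into steps of the hypergraph process.

\begin{lemma}\label{lclock}
A.a.s.\ for all $0\le s\le m_0-\tau$, we have $Q(\tau+s)=\psi_*^r s+O(n^{0.28})$.
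\end{lemma}

Let $\calf_j$ record the vertex to which each copy belongs, and the parts removed in steps $m_0,\ldots,j+1$. It does not record how the remaining copies are partitioned, nor any arrival times. The {\em random copies} of step $j$ are those removed in that step, other than the chosen light copy. So there are $r-1$ of them in an ordinary step and $r$ in a restart. The maximum degree of $H_{m_0}$ is \aas at most $\log n$, and we have:

\begin{lemma}\label{lswap}
Suppose that $j\in J$ and that $H_{m_0}$ has maximum degree at most $\log n$. Given $\calf_j$, the random copies of step $j$, listed in random order, are within total variation distance $O(n^{-1}\log^4n)$ of independent uniformly chosen copies of $G_j$.
\end{lemma}

We can now prove our key estimate. Set $\gamma=r/(r-1)$ and $\xi_j=L_{j-1}-L_j$.

\begin{lemma}\label{ldrift}
A.a.s.\ for every $j\in J$,
\[\ex(\xi_j\mid\calf_j)=-\ell'(j/n)+\big(\gamma+O(n^{-0.23})\big){\bf 1}_{L_j=0}+O(n^{-0.48}),\]
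and if $L_j>0$ then $\var(\xi_j\mid\calf_j)=\sigma^2+o(1)$.
\end{lemma}

\begin{proof}
The copies in an edge belong to distinct vertices. So the chosen light copy, if there is one, contributes $-1$ to $\xi_j$. A random copy contributes $k-1$ if its vertex has degree $k$, contributes $-1$ if it is light, and contributes $0$ otherwise. Let $p_j$ and $q_j$ be the proportions of the $rj$ copies of $G_j$ that are of the first two kinds. Write $y=j/n$ and $\La=\La(y)$. Since $k\pi_k(\La)=\La\pi_{k-1}(\La)$, Lemma~\ref{lcoarse}(b) gives
\[p_j=\frac{\La\pi_{k-1}(\La)}{ry}+O(n^{-0.48}),\qquad q_j=\frac{\ell(y)}{ry}+O(n^{-0.48}).\]
Since $|y-\beta|=O(n^{-0.23})$, Lemma~\ref{lcalc} now gives
\begin{equation}\label{epq}
p_j=p+O(n^{-0.23}),\qquad q_j=O(n^{-0.46}),\qquad\mbox{where } p=\frac1{(r-1)(k-1)}.
\end{equation}

In an ordinary step, Lemma~\ref{lswap} shows that the conditional mean of $\xi_j$ is
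\[-1+(r-1)\big((k-1)p_j-q_j\big)+O(n^{-1}\log^4n).\]
By Lemma~\ref{lcalc}(c), this is $-\ell'(y)+O(n^{-0.48})$. The conditional variance is $(r-1)(k-1)^2p(1-p)+o(1)=\sigma^2+o(1)$.

In a restart the mean is $r(k-1)p_j+O(n^{-1}\log^4 n)=\gamma+O(n^{-0.23})$. This has the stated form because $\ell'(y)=O(n^{-0.23})$.
\end{proof}

{\em Remark:} Lemma~\ref{lcoarse} only locates $L_j$ to within $n^{0.52}$, which is far more than the $n^{1/3}$ that we need. But an error of that size changes the {\em drift} by only $n^{-0.48}$, and this is negligible even when summed over all of $J$. That is why we never need to know where $\tau$ lies within its Gaussian range.

\section{Locating the cores}\label{sloc}

In this section we prove Theorems~\ref{t1} and~\ref{t2} and Corollary~\ref{cind}. By Lemma~\ref{ldrift}, each restart raises the walk by about $\gamma$ on average. We subtract this contribution, setting
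\[X_j=L_j-\gamma R_j,\qquad\mbox{where } R_j=|\{i:\ z_i>j\}|.\]
The cores are then passage times of $X$:

\begin{observation}\label{orec}
Suppose that $\tau\le m_0$.
\begin{enumerate}
\item[(a)] $X_j\ge X_{z_R}-\gamma$ for every $j$.
\item[(b)] For $\tau\le m\le m_0$, $e(K_m)$ is the largest $j$ with $X_j-X_{z_R}\le\gamma Q(m)$, and equality holds for this $j$.
\end{enumerate}
\end{observation}

\begin{proof}
We have $X_{z_i}=-\gamma(i-1)$, and $X_j\ge-\gamma R$ for all $j$. This proves (a). If $j>z_i$, then either $R_j\le i-2$, or $R_j=i-1$ and $L_j>0$. In both cases $X_j>X_{z_i}$. Taking $i=R-Q(m)$ and applying Observation~\ref{ocores} proves (b).
\end{proof}

Define $M_j$ for $j\in J$ by $M_{j_0}=0$ and $M_{j-1}-M_j=\xi_j-\ex(\xi_j\mid\calf_j)$. As $j$ decreases these are martingale differences, and they are bounded because $|\xi_j|\le rk$. We rescale using
\[u_j=\frac{j-j_0}{\theta n^{2/3}},\qquad w=\kappa\theta^2n^{1/3}.\]
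Let $B_n$ be the function with $B_n(u_j)=M_j/w$ for $j\in J$ that is linear between these points and constant beyond them. Let $\cal C$ be the separable Banach space of continuous functions $g$ on $\mathbb R$ with $g(u)=o(u^2)$ as $|u|\to\infty$, under the norm $\sup_u|g(u)|/(1+u^2)$.

\begin{lemma}\label{lclt}
\begin{enumerate}
\item[(a)] A.a.s.\ for every $j\in J$, we have $(X_j-X_{j_0})/w=u_j^2+B_n(u_j)+o(1)$.
\item[(b)] $B_n\to B$ in distribution in $\cal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Note that $X_{j-1}-X_j=\xi_j-\gamma{\bf 1}_{L_j=0}$. We sum Lemma~\ref{ldrift} over the steps between $j$ and $j_0$. The errors add up to $O(n^{0.77-0.48})+O(Rn^{-0.23})=O(n^{0.29})$, and replacing the sum of the $\ell'(i/n)$ by an integral costs $O(1)$. Thus
\[X_j-X_{j_0}=n\ell(j/n)+M_j+O(n^{0.29}).\]
By Lemma~\ref{lcalc}(b), $n\ell(j/n)=\kappa(j-j_0)^2/n+O(n^{0.31})=wu_j^2+o(w)$.

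(b) Fix $A>0$. A unit of $u$ corresponds to $\theta n^{2/3}$ steps. A.a.s.\ only $R=o(n^{2/3})$ of these are restarts, and the others have conditional variance $\sigma^2+o(1)$. Also $\sigma^2\theta n^{2/3}/w^2=\sigma^2/(\kappa^2\theta^3)=1$. So by the functional central limit theorem for martingales with bounded differences \cite[Theorem 7.1.4]{ek}, the process $B_n(A-t)-B_n(A)$, $0\le t\le2A$, converges to a standard Brownian motion. Reversing time and recentring at $u=0$ shows that $B_n\to B$ in $C[-A,A]$.

For the tails, we apply Doob's inequality to the martingale started at $u=2^{i+1}$, or at the top of $J$ if that is lower. This gives $\ex\max_{|u|\le2^{i+1}}B_n(u)^2=O(2^i)$ for all $i\ge0$. So for $\eta>0$ and integers $i_0\ge0$,
\[\pr\Big(\sup_{|u|\ge2^{i_0}}\frac{|B_n(u)|}{1+u^2}>\eta\Big)\le\sum_{i\ge i_0}\frac{O(2^i)}{\eta^2\,16^i}.\]
This tends to $0$ as $i_0\to\infty$, uniformly in $n$. The same bound holds for $B$, and (b) follows.
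\end{proof}

We need one standard property of $V$:
\begin{equation}\label{emin}
\mbox{almost surely, no two local minima of $V$ have the same value.}
\end{equation}
Indeed, the difference between the minima of $V$ over two fixed disjoint closed intervals has no atoms, because it includes an independent Gaussian increment across the gap. Taking all intervals with rational endpoints yields~(\ref{emin}).

\medskip
{\em Proof of Theorem~\ref{t2}.} For (c), apply Lemma~\ref{lcoarse} with $j=e(K_m)\in J$, and then Lemma~\ref{lcalc}(d).

We turn to (a). By Skorokhod's representation theorem, we may assume that $B_n\to B$ in $\cal C$ almost surely, and that the conclusions of Lemmas~\ref{lcoarse}, \ref{lclock} and~\ref{lclt}(a) hold for all large $n$. The rest of the argument is deterministic. We replace $\beta n$ by $j_0$ in the definition of $Z_n$, which changes it by $o(1)$.

Define $f_n$ on the grid $U_n=\{u_j:j\in J\}$ by $f_n(u_j)=(X_j-X_{z_R})/w$. By Lemma~\ref{lclt}, the minimum of $(X_j-X_{j_0})/w$ over $J$ converges to the minimum of $u^2+B(u)$. By Observation~\ref{orec}(a), and since $z_R\in J$, so does $(X_{z_R}-X_{j_0})/w$. Therefore
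\begin{equation}\label{efn}
\max_{u\in U_n}\frac{|f_n(u)-V(u)|}{1+u^2}\longrightarrow0.
\end{equation}
Let $h_n(x)=\gamma Q(\tau+\lfloor\rho xn^{1/3}\rfloor)/w$. Since $\gamma\psi_*^r\rho=\kappa\theta^2$, Lemma~\ref{lclock} says that $h_n(x)=x+o(1)$, uniformly for $\rho xn^{1/3}\le n^{1/2}$. In that range, Observation~\ref{orec}(b) becomes
\begin{equation}\label{ezn}
Z_n(x)=\max\{u\in U_n:\ f_n(u)\le h_n(x)\},\qquad f_n(Z_n(x))=h_n(x).
\end{equation}

{\em Step 1: $Z_n(x)\to Z(x)$ if $x=0$ or if $Z$ is continuous at $x$.} Fix $\eta>0$. On $[Z(x)+\eta,\infty)$, the function $V$ is continuous, is greater than $x$, and is asymptotic to $u^2$. So $(V(u)-x)/(1+u^2)$ is bounded below there by a positive constant. By (\ref{efn}) and (\ref{ezn}), $Z_n(x)<Z(x)+\eta$ for large $n$.

If $x>0$ is a continuity point, then some $u>Z(x)-\eta$ has $V(u)<x$. The grid points near $u$ have $f_n<h_n(x)$, and so $Z_n(x)>Z(x)-\eta$ for large $n$. If $x=0$, then (\ref{emin}) shows that $V>0$ on $(-\infty,Z(0)-\eta]$. The argument of the previous paragraph then excludes that half-line too.

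{\em Step 2: if $Z$ jumps at $x$ from $a$ to $b$, then there are $x_n\to x$ with $Z_n(x_n-)\to a$ and $Z_n(x_n)\to b$.} We have $V\ge x$ on $(a,\infty)$ and $V(b)=x$, so $b$ is a local minimum. Any $u\in(a,b)$ with $V(u)=x$ would be a second local minimum with the same value. So by (\ref{emin}), $V>V(b)$ on $(a,b)$.

Fix a small $\eta>0$. By (\ref{efn}), for large $n$, $f_n$ is larger at every grid point of $[a+\eta,b-\eta]$ than at the grid point nearest to $b$. But by (\ref{ezn}), if $u$ is a value of $Z_n$ then $f_n(u)<f_n(u')$ for every grid point $u'>u$. So $Z_n$ takes no value in $[a+\eta,b-\eta]$.

Now choose continuity points $x'<x<x''$ within $\eta$ of $x$, with $Z(x')>a-\eta$ and $Z(x'')<b+\eta$. By Step 1, for large $n$, $Z_n(x')$ is within $\eta$ of $a$ and $Z_n(x'')$ is within $\eta$ of $b$. Since $Z_n$ is non-decreasing, it has a single jump in $(x',x'']$ that goes from within $\eta$ of $a$ to within $\eta$ of $b$. Letting $\eta\to0$ slowly completes Step 2.

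{\em Step 3: convergence in $J_1$.} Let $T$ be a continuity point of $Z$ and let $\eta>0$. Choose $0=t_0<\cdots<t_q=T$ with $Z(t_{i+1}-)-Z(t_i)\le\eta$ for every $i$. Take the piecewise linear time change which sends each $t_i$ that is a jump of $Z$ to the time provided by Step 2, and fixes the other $t_i$. It converges to the identity. By Steps 1 and 2 and monotonicity, the time-changed $Z_n$ is within $\eta+o(1)$ of $Z$ throughout $[0,T]$. This proves (a).

For (b), set $x=s/(\rho n^{1/3})\to\infty$. By (\ref{efn}) and (\ref{ezn}),
\[V(Z_n(x))+o(1+Z_n(x)^2)=x+o(1).\]
Since $V(u)\sim u^2$ as $|u|\to\infty$, and $Z_n(x)\ge Z_n(0)$ is bounded below, we get $Z_n(x)\sim\sqrt x$. This is (b).
\hfill$\Box$

\medskip
{\em Proof of Theorem~\ref{t1}.} Step 1 above shows that $Z_n(0)\to Z(0)$. Now apply Theorem~\ref{t2}(c).
\hfill$\Box$

\medskip
{\em Proof of Corollary~\ref{cind}.} Let $j_1=j_0+\lfloor n^{0.7}\rfloor$. By (\ref{efn}), \aas $X_{j_1}-X_{z_R}=O(n^{0.4})$. By Lemma~\ref{lclock}, \aas
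\[X_{z_R}=-\gamma Q(m_0)=-\gamma\psi_*^r(m_0-\tau)+O(n^{0.28}).\]
So \aas $\tau$ is within $O(n^{0.4})$ of the $\calf_{j_1}$-measurable variable $\tau'=m_0+X_{j_1}/(\gamma\psi_*^r)$.

Fix $t$ and condition on the event $\{\tau'\le c_*n/2+tn^{1/2}\}$, whose probability tends to $\pr(N\le t)>0$. Our \aas statements survive this conditioning, and the tail bound in Lemma~\ref{lclt}(b) changes only by a constant factor. For fixed $A$ and large $n$, the steps with $|u_j|\le A$ all come after step $j_1$, so their increments are still martingale differences. Hence Lemma~\ref{lclt}, and with it Theorem~\ref{t1}, holds under the conditioning, with the same limit. This is the claimed independence.
\hfill$\Box$

\section{Inside a jump}\label{sjump}

By Observation~\ref{ocores}, each non-empty $S_m$ with $\tau<m\le m_0$ is the set of vertices that become light between two consecutive restarts. In Appendix~\ref{scut} we prove:

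\begin{lemma}\label{lpiece}
A.a.s.\ for every $\tau<m\le m_0$ with $s_m\ge n^{0.6}$: in $K_m$, the set $S_m$ has $(\nu+o(1))s_m^2/n$ vertices of degree at least $k+1$, and $O(s_m^3/n^2+\log^2n)$ vertices of degree at least $k+2$.
\end{lemma}

{\em Proof of Theorem~\ref{t3}.} Part (a) follows from Lemmas~\ref{lcoarse}(a) and~\ref{lpiece}.

For (b), write $S=S_m$ and $s=s_m$, and consider the steps that take $K_m$ to $K_{m-1}$. The first is a restart, which removes an edge $f$, and the others are ordinary. Each vertex of $S$ either lies in $f$ or becomes light by losing an edge to a vertex of $S$ that became light earlier. So each vertex of $S$ is joined within $S$ to an endpoint of $f$. If both endpoints lie in $S$ then $f$ joins them. Thus $S$ induces a connected graph.

An ordinary step removes an edge inside $S$ exactly when its random copy belongs to a vertex of $S$. A vertex of $S$ with degree $d(v)$ in $K_m$ loses $d(v)-k+1$ random copies while it is heavy. So the number of edges inside $S$ is
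\begin{equation}\label{eedges}
\sum_{v\in S}(d(v)-k+1)+Y+O(1),
\end{equation}
where $Y$ counts the steps in which the random copy is light. All degrees are at most $\log n$, and $n^{0.6}\le s=O(n^{0.77})$ by Lemma~\ref{lcoarse}. So Lemma~\ref{lpiece} shows that the sum in (\ref{eedges}) is $s+(\nu+o(1))s^2/n$.

It remains to bound $Y$. By (\ref{epq}) and Lemma~\ref{lswap}, \aas every step in $J$ has conditional probability $O(n^{-0.46})$ of picking a light random copy. Apply the Chernoff bound to the steps at which this estimate holds, and take a union bound over intervals. We find that \aas every interval of $T$ steps in $J$ contains $O(Tn^{-0.46}+\log^2n)$ such picks. Our interval has $T\le1+(k-1)s$, since a vertex has at most $k-1$ edges when it becomes light. Hence $Y=O(sn^{-0.46})=o(s^2/n)$.
\hfill$\Box$

\section{Future directions}

We have shown that the first $k$-core has Chernoff fluctuations of order $n^{2/3}$, and that over the next $\Theta(n^{1/3})$ steps it grows by jumps of that same order.

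Theorem~\ref{t3} determines the degrees and the surplus of the pieces that are absorbed, but not their geometry. We would like to know their diameter and their scaling limit. The large surplus suggests that they behave differently from the components of a critical random graph.

Our proof relies on the configuration model. It would be interesting to know whether Theorem~\ref{t2} holds for peeling processes which have no such description, for example the collapse of a random simplicial complex.

\appendix
\bigskip
\begin{center}{\bf Appendix}\end{center}

\section{The function $\ell$}

{\em Proof of Lemma~\ref{lcalc}.} We use the identities $\psi_i'=\pi_{i-1}$ and $\la\pi_{i-1}(\la)=i\pi_i(\la)$. Set
\[b(\la)=\frac{\pi_{k-1}(\la)}{\psi_{k-1}(\la)}=\Big(\sum_{i\ge0}\frac{(k-1)!\,\la^i}{(k-1+i)!}\Big)^{-1}.\]
This function decreases from $1$ to $0$, and $b'<0$. The logarithmic derivative of $\la/\psi_{k-1}(\la)^{r-1}$ is $(1-(r-1)(k-1)b(\la))/\la$. Since $(r-1)(k-1)>1$, there is a unique minimizer $\mu$, and $(r-1)(k-1)b(\mu)=1$. From $c_*=\mu/\psi_*^{r-1}$ and $r\beta=\mu\psi_*$ we get $\La(\beta)=\mu$ and $r\beta/c_*=\psi_*^r$. Also,
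\begin{equation}\label{eb}
0<-\frac{b'(\mu)}{b(\mu)}=1-\frac{k-1}{\mu}+\frac{(k-1)b(\mu)}{\mu}=\frac{(r-1)(\mu-k+1)+1}{(r-1)\mu},
\end{equation}
so $\kappa>0$. This proves (a).

We have $\La'(y)=(r-1)\La/(ry)$. Therefore
\[\ell'(y)=r-\frac{r-1}{ry}\big(\La\psi_{k-1}(\La)+(k-1)\La\pi_{k-1}(\La)\big).\]
Substituting $\La\psi_{k-1}(\La)=ry-\ell(y)$ gives (c).

Next, $\ell(y)=\La\big((\La/c_*)^{1/(r-1)}-\psi_{k-1}(\La)\big)$. By the definition of $c_*$, this is non-negative and vanishes only when $\La=\mu$. So $\ell(y)=O((y-\beta)^2)$ near $\beta$, and (c) becomes
\[\ell'(y)=1-(r-1)(k-1)b(\La(y))+O((y-\beta)^2).\]
By (\ref{eb}), $\ell''(\beta)=-\La'(\beta)b'(\mu)/b(\mu)=2\kappa$, which proves (b).

Finally, the derivative of $\psi_k(\La(y))$ at $\beta$ is $\pi_{k-1}(\mu)(r-1)/\psi_*=1/(k-1)$. This proves (d).
\hfill$\Box$

\section{The configuration model}\label{sconf}

We use the following version of the configuration model~\cite{bb,cw}. Place each of the $rm_0$ copies in an independent uniformly random vertex. Independently, choose a uniform partition of the copies into parts of size $r$, and a uniform arrival order for the parts. The configuration is {\em simple} if no part has two copies of the same vertex and no two parts form the same edge.

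Every hypergraph with $m_0$ edges arises from equally many simple configurations. So conditioning on being simple yields $H_{m_0}$ with its arrival order. The parts can be generated as $m_0$ independent uniform $r$-tuples of vertices, and given the earlier tuples, each violates simplicity with probability $O(1/n)$. So the probability of being simple is bounded away from zero. Hence anything that holds \aas without the conditioning also holds \aas with it.

Removing the latest edge of $G_j$ reveals nothing about the relative order of its other edges. So, by induction, every restart removes a uniformly random remaining part. It follows that a given history has the same probability under every partition that is consistent with it. Call a partition of the remaining copies {\em valid} if, together with the removed parts, it forms a simple configuration. Then in the conditioned model, given $\calf_j$, the remaining partition is uniform among the valid ones. In the unconditioned model it is uniform among all partitions.

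\medskip
{\em Proof of Lemma~\ref{lswap}.} Condition on $\calf_j$. In an ordinary step, let $a$ be the chosen light copy. In a restart, let $a$ be a uniformly random remaining copy, so that its part is uniformly random, and condition on $a$ too.

Let $P$ be the remaining partition, and let ${\bf b}=(b_1,\ldots,b_{r-1})$ list the other copies in the part of $a$, in random order. Let ${\bf b}'$ consist of $r-1$ independent uniform copies of $G_j$. All possible triples $(P,{\bf b},{\bf b}')$ are equally likely.

Call a triple {\em good} if the $b_i'$ lie in distinct parts, none of which contains $a$, and exchanging $b_i$ with $b_i'$ for every $i$ turns $P$ into a valid partition $P'$. The map $(P,{\bf b},{\bf b}')\mapsto(P',{\bf b}',{\bf b})$ is an involution on the good triples. So the total variation distance between $\bf b$ and ${\bf b}'$ is at most the probability that the triple is not good.

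Fix $P$ and $\bf b$, and measure distances in the whole hypergraph, including its removed edges. Suppose that the vertices of $a,b_1',\ldots,b_{r-1}'$ are pairwise at distance at least $4$. Then each new part consists of $r$ distinct vertices and contains a pair that was non-adjacent, so it does not repeat an old edge. The new part containing $b_i$ includes a neighbour of the vertex of $b_i'$, and that neighbour lies in no other new part. So the new parts form distinct edges, and the triple is good.

A ball of radius $3$ holds $O(\log^4n)$ copies, and $G_j$ has $\Theta(n)$ copies. So the distance condition fails with probability $O(n^{-1}\log^4n)$.
\hfill$\Box$

\section{Coarse bounds on $L_j$}\label{scut}

In this section we prove Lemmas~\ref{lcoarse}, \ref{lpiece} and~\ref{lclock}. We first recall why there are no small cores.

A hypergraph with $j$ edges and minimum degree at least $k$ has at most $t=\lfloor rj/k\rfloor$ vertices. The expected number of such subhypergraphs of $H_{m_0}$ is at most
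\[\binom nt\binom{t^r}{j}\big(O(n^{1-r})\big)^j\le\Big(C\,(j/n)^{r-1-r/k}\Big)^j\]
for a constant $C$, provided that $j/n$ is small. The exponent $r-1-r/k$ is positive because $(r,k)\ne(2,2)$. Summing over $j$, we can fix a constant $0<\delta<\beta$ such that
\begin{equation}\label{esmall}
\mbox{\aas every restart has } j>\delta n.
\end{equation}

\subsection{The cut-off line}

We now work in the unconditioned model and generate the removed parts as in~\cite{kim}. Let $c_0=rm_0/n=c_*+O(n^{-0.49})$. Give each copy an independent uniform {\em mark} in $[0,c_0]$. Whenever the procedure needs a random copy, we take the remaining copy with the largest mark. Let $\la_j$ be the mark of the last random copy removed before reaching $G_j$, with $\la_{m_0}=c_0$.

The choice of the light copy does not depend on the marks of the remaining copies. So given the past, those marks are independent and uniform below the current cut-off. Each random copy is therefore uniform, and the sequence $(G_j)$ has the correct distribution.

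Let $Y_v(\la)$ be the number of copies of $v$ with mark less than $\la$.

\begin{observation}\label{omark}
A vertex $v$ is heavy in $G_j$ iff $Y_v(\la_j)\ge k$, and in that case its degree is $Y_v(\la_j)$.
\end{observation}

\begin{proof}
The degree of $v$ in $G_j$ is at most $Y_v(\la_j)$, with equality unless one of its copies has been chosen as a light copy. Suppose that this first happens in step $i>j$. Then $Y_v(\la_i)$ is the degree of $v$ in $G_i$, so $Y_v(\la_j)\le Y_v(\la_i)<k$.
\end{proof}

For $0\le\la'\le\la\le c_0$, consider the counts
\begin{align*}
&\textstyle\sum_vY_v(\la);\qquad\quad |\{v:\ Y_v(\la)\ge i\}|\quad(1\le i\le k+1);\\
&A_i(\la',\la)=|\{v:\ Y_v(\la')<k,\ Y_v(\la)\ge k+i\}|\quad(0\le i\le2).
\end{align*}
By the {\em Poisson mean} of a count, we mean its expectation when the $Y_v$ are independent Poisson processes of rate $1$.

\begin{lemma}\label{lcount}
A.a.s., for all $\la'\le\la$, each of these counts is within $O(\sqrt E\log n+\log^2n)$ of its Poisson mean $E$.
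\end{lemma}

\begin{proof}
For independent Poisson processes, each count is a Poisson or binomial variable. By the Chernoff bound, for fixed $\la',\la$ the estimate fails with probability $e^{-\Omega(\log^2n)}$. Our marks are distributed as these processes conditioned on having $c_0n$ points in total, an event of probability $\Theta(n^{-1/2})$. So we may take a union bound over a grid of mesh $1/n$. Each count is monotone in each argument, and its Poisson mean changes by $O(1)$ between adjacent grid points. This extends the estimate to all $\la'\le\la$.
\end{proof}

\begin{lemma}\label{lline}
A.a.s.\ for all $\delta n\le j\le m_0$, we have $\la_j=\La(j/n)+O(n^{-0.49}+Rn^{-1}\log n)$.
\end{lemma}

\begin{proof}
Drawing a random copy from a pool of size $t$ multiplies the cut-off by $e^{-E/t}$, where $E$ is a standard exponential variable independent of the past. In step $i$ the pools have sizes $ri-1,\ldots,ri-r+1$, and a restart has one more pool, of size $ri$. So there are independent standard exponentials $E_{i,t}$ with
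\[\log\frac{c_0}{\la_j}=\sum_{i=j+1}^{m_0}\sum_{t=1}^{r-1}\frac{E_{i,t}}{ri-t}+\sum_{i=j+1}^{m_0}{\bf 1}_{L_i=0}\,\frac{E_{i,0}}{ri}.\]
For $j\ge\delta n$, the double sum has mean $\frac{r-1}r\log(m_0/j)+O(1/n)$ and variance $O(1/n)$. By Kolmogorov's inequality, \aas it is within $n^{-0.49}$ of its mean for all such $j$. A.a.s.\ every $E_{i,0}$ is at most $2\log n$, so the last sum is $O(Rn^{-1}\log n)$. Finally,
\[c_0(j/m_0)^{(r-1)/r}=c_0^{1/r}(rj/n)^{(r-1)/r}=\La(j/n)+O(n^{-0.49}).\qedhere\]
\end{proof}

By Appendix~\ref{sconf}, Lemmas~\ref{lcount} and~\ref{lline} remain true when we condition on the configuration being simple. We do so from now on.

\subsection{Proofs of Lemmas~\ref{lcoarse}, \ref{lpiece} and~\ref{lclock}}

{\em Proof of Lemma~\ref{lcoarse}.} The bounds on $m_0-\tau$ follow from Theorem~\ref{tknown} with $\epsilon=0.005$. By Observation~\ref{ocores}, $R\le m_0-\tau+1\le3n^{0.51}$. So Lemma~\ref{lline} gives
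\begin{equation}\label{ela}
\la_j=\La(j/n)+O(n^{-0.48})\qquad\mbox{for all }\delta n\le j\le m_0.
\end{equation}
By Observation~\ref{omark}, the number of heavy vertices, the number of vertices of degree $k$, and the number of heavy copies in $G_j$ are fixed linear combinations of the counts in Lemma~\ref{lcount}, evaluated at $\la=\la_j$. Their Poisson means are $n\psi_k(\la)$, $n\pi_k(\la)$ and $n\la\psi_{k-1}(\la)$. Also, $L_j$ is $rj$ minus the number of heavy copies. So (\ref{ela}) yields the estimates of part (b) for all $\delta n\le j\le m_0$. This range includes $J$, since $\delta<\beta<c_*/r$.

Now let $j$ be a restart. By (\ref{esmall}) we have $j>\delta n$, and so $L_j=0$ implies $\ell(j/n)=O(n^{-0.48})$. By Lemma~\ref{lcalc}(b), $\ell(y)=\Omega((y-\beta)^2)$ on $[\delta,c_*/r+1]$. Hence $|j-\beta n|=O(n^{0.76})$, and $j\in J$.
\hfill$\Box$

\medskip
{\em Proof of Lemma~\ref{lpiece}.} Let $j=e(K_m)$ and $j'=e(K_{m-1})$, and set $d=\la_j-\la_{j'}$. By Observation~\ref{omark}, $A_i=A_i(\la_{j'},\la_j)$ is the number of vertices of $S_m$ with degree at least $k+i$ in $K_m$. In particular, $A_0=s_m$.

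Since $j,j'\in J$, (\ref{ela}) shows that $\la_j$ and $\la_{j'}$ are both $\mu+o(1)$. The main contribution to the Poisson mean of $A_i$ comes from vertices with $k-1$ marks below $\la_{j'}$ and $i+1$ marks between $\la_{j'}$ and $\la_j$. So that mean is
\[(1+o(1))\,n\pi_{k-1}(\mu)\frac{d^{\,i+1}}{(i+1)!}.\]
As $s_m\ge n^{0.6}$, Lemma~\ref{lcount} with $i=0$ gives $d=(1+o(1))s_m/(n\pi_{k-1}(\mu))$. The Poisson mean of $A_1$ is therefore $(1+o(1))s_m^2/(2n\pi_{k-1}(\mu))$. By Lemma~\ref{lcalc}(a) this is $(\nu+o(1))s_m^2/n$, which is $\Omega(n^{0.2})$. The Poisson mean of $A_2$ is $O(s_m^3/n^2)$. Applying Lemma~\ref{lcount} with $i=1,2$ completes the proof.
\hfill$\Box$

\medskip
{\em Proof of Lemma~\ref{lclock}.} We have $K_i\neq K_{i-1}$ iff the $i$th edge of the process lies in $K_i$. Given $H_i$ and all later edges, the $i$th edge is a uniformly random edge of $H_i$. So, as $m$ decreases from $m_0$,
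\[\sum_{i=m+1}^{m_0}\Big({\bf 1}_{K_i\ne K_{i-1}}-\frac{e(K_i)}{i}\Big)\]
is a martingale with bounded differences. By Doob's inequality, \aas it is at most $n^{0.26}$ in absolute value for all $m_0-2n^{0.51}\le m\le m_0$.

By Lemmas~\ref{lcoarse}(a) and~\ref{lcalc}(a), \aas every $\tau\le i\le m_0$ lies in this range and satisfies
\[\frac{e(K_i)}i=\frac{r\beta}{c_*}+O(n^{-0.23})=\psi_*^r+O(n^{-0.23}).\]
Subtracting the values of the martingale at $\tau$ and at $\tau+s$ gives $Q(\tau+s)=\psi_*^rs+O(sn^{-0.23}+n^{0.26})$. The lemma follows since $s\le2n^{0.51}$.
\hfill$\Box$

\end{document}
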